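# Orbital depairing and parity switching in magnetic-field-resilient transmons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parity lifetime of a thin-film aluminum transmon depends non-monotonically on an in-plane magnetic field. This has been modeled with field-independent superconducting gaps, because the order parameter changes by only a few percent. We show that this approximation fails at fields far below the critical field, and we obtain the parity-switching rates for any orbital depairing at which the electrodes remain gapped. For thermal radiation, the photon-assisted rate is given by an exact convergent series, and we prove that depairing always increases its dominant, state-preserving part. For quasiparticle tunneling we derive an asymptotically sharp bound, in which the logarithmic resonance between qubit frequency and gap difference is absent. With the published parameters of the device of Krause *et al.*, the difference of the spectral gaps grows from 5.5 to 9.7 GHz at 0.41 T. This growth, rather than the falling qubit frequency, supplies more than 70% of the detuning from resonance. The photon-assisted rate at 0.34 and 0.41 T is two to three times the fixed-gap value, comparable to the excess that the experiment left unexplained. For the same films we predict a gap difference of about 20 GHz at 1 T.

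## I. Introduction

Quasiparticles that cross a Josephson junction (JJ) relax superconducting qubits and flip their charge parity [1]. They are either already present in the electrodes or created at the junction by pair-breaking photons [2,3]. The first process is suppressed when the gaps of the two electrodes differ by more than the qubit energy [3–6]. Recent theory has refined this picture by including nonequilibrium distributions [7] and repeated tunneling through strong channels [8].

Transmons intended for the readout of Majorana modes must, in addition, work in fields of 0.5 T or more [9]. Krause *et al.* [10] measured the parity-switching time $\tau_p$ of an Al/AlO$_x$/Al transmon up to 0.41 T and found a maximum near 0.2 T. In their model the field acts through the Fraunhofer effect, which lowers the qubit frequency $f_{01}$ and detunes it from a fixed gap difference. Reference [7] also uses Bardeen–Cooper–Schrieffer (BCS) spectra for field tuning.

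Two observations in Ref. [10] remained unexplained. At 0.34 and 0.41 T, $\tau_p$ is about half the modeled value. At 0.28 T, it falls with temperature much less than modeled. The authors named field-dependent gaps and broadband radiation as possible causes, but did not calculate their effect.

Orbital depairing itself is well understood [11–14], and its density of states is known analytically [15]. Field-induced gap suppression has been used to trap quasiparticles in mesoscopic islands [16] and was invoked for the non-monotonic parity lifetime of a nanowire transmon [17]. To our knowledge, it has not been incorporated into the transition rates of a tunnel-junction qubit.

Here we do so without expanding in the depairing strength. The main results are the exact photon-assisted rate, Eqs. (11)–(13), its monotonicity, and the tunneling bound, Eq. (14). They show that fixed gaps require the depairing energy to be small compared with $(k_BT)^{3/2}/\Delta^{1/2}$, which is much more restrictive than being small compared with the gap $\Delta$. All numbers below are evaluations of these formulas with published parameters. We report no new measurement, simulation or fit.

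Section II sets up the model and Sec. III treats the excitation spectrum. Sections IV and V give the field and temperature dependence of $\tau_p$, and Sec. VI concludes. The derivations are in the appendices.

## II. Model

The bottom and top electrodes, $\alpha=B,T$, are diffusive films of thickness $d_\alpha$, thin compared with the coherence length and the penetration depth. Their zero-field gaps satisfy $\Delta_B^0>\Delta_T^0$. We assume dilute quasiparticles, temperatures well below the critical one, spin-conserving tunneling, and equal $g$-factors. We neglect vortices and spin–orbit scattering.

An in-plane field $B_\parallel$ produces the depairing energy $\Lambda=De^2d^2B_\parallel^2/6\hbar$, where $D$ is the diffusion constant. The normal and anomalous Green functions of each film then obey [11–13]

$$
E=\Delta u-\Lambda G,\qquad G=\frac{u}{\sqrt{1-u^2}},\qquad F=\frac{1}{\sqrt{1-u^2}} . \tag{1}
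$$

We write $n=\mathrm{Im}\,G$ for the density of states and $q=\mathrm{Im}\,F$ for its anomalous counterpart. For $\zeta=\Lambda/\Delta<1$, the order parameter and the spectral gap are [12,13]

$$
\Delta=\Delta^0e^{-\pi\zeta/4},\qquad E_g=\Delta\,(1-\zeta^{2/3})^{3/2}. \tag{2}
$$

The Zeeman term shifts the excitation energies to $E\pm\mu_BB_\parallel$. It commutes with the rest of the Hamiltonian, so the ground state is unchanged as long as $\mu_BB_\parallel<E_g$. This inequality defines the field range of our theory.

Interference enters through $V=|\langle e^{i\theta}\rangle|$, the conductance-weighted average of the flux-induced phase $\theta$ over the tunneling area. For a SQUID with rectangular junctions at its lower sweet spot,

$$
V=\frac{\left|E_{Ja}^0\,\mathrm{sinc}(B_\parallel/B_{\Phi a})-E_{Jb}^0\,\mathrm{sinc}(B_\parallel/B_{\Phi b})\right|}{E_{Ja}^0+E_{Jb}^0}, \tag{3}
$$

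where $\mathrm{sinc}\,x=\sin(\pi x)/\pi x$. The weights $\gamma_\pm$ of Ref. [10] equal $(1\pm V)/2$.

Consider a transition from qubit state $i$ to $j$ that releases the energy $\epsilon_{ij}$. At lowest order in tunneling and in $\eta=\sqrt{E_C/8E_J}$, it is governed by the kernels (Appendix A)

$$
M_{ii}=nn'-Vqq',\qquad M_{10}=M_{01}=\eta\,(nn'+Vqq'). \tag{4}
$$

Unprimed functions refer to one film at energy $E$, and primed ones to the other film at $E'$. The rate of number-conserving parity switching (NUPS) out of film $\alpha$ and the rate of photon-assisted parity switching (PAPS) are

$$
\Gamma^\alpha_{ij}=\frac{g}{e^2}\sum_\sigma\int dE\,f_{\alpha\sigma}(E)\,M_{ij}(E,E+\epsilon_{ij}), \tag{5}
$$

$$
\Gamma^{\rm ph}_{ij}=\frac{g}{e^2}\iint dE\,dE'\,w(E+E'-\epsilon_{ij})\,M_{ij}(E,E'). \tag{6}
$$

Here $g$ is the normal-state conductance and $f_{\alpha\sigma}$ is the occupation for spin $\sigma$. The function $w$ is proportional to the spectrum of photon-induced phase fluctuations, which we take to be independent of field. The Zeeman energy cancels from both energy balances, as it does in dc tunneling between two spin-split films [18]. At $\Lambda=0$ these expressions reduce to the BCS rates [1,2,4].

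## III. In-plane magnetic field dependence of the excitation spectrum

Equation (1) has a rational parametrization (Appendix B). As $t$ decreases from $\zeta^{1/3}$ to 0, the energy increases from $E_g$ to infinity, with

$$
\frac{E^2}{\Delta^2}=\frac{(1-\zeta t)(t+\zeta)(1-t^2)^2}{t(1+t^2)^2},\qquad
n^2=\frac{(t+\zeta)(\zeta-t^3)}{\zeta^2(1+t^2)^2},\qquad
\frac{q^2}{n^2}=\frac{t(1-\zeta t)}{t+\zeta}. \tag{7}
$$

In particular, $0<q<n$. We prove from Eq. (7) that **$n(E)/\sqrt{E-E_g}$ is strictly decreasing for every $0<\zeta<1$**. The known square-root edge [13] is therefore a bound at all energies:

$$
n(E)\le A\sqrt{E-E_g},\qquad A=\sqrt{\frac{2}{3\Delta}}\;\zeta^{-2/3}(1-\zeta^{2/3})^{-1/4}. \tag{8}
$$

Qubit spectroscopy is insensitive to the motion of this edge. The Josephson energy responds linearly to $\zeta$ (Appendix C),

$$
\frac{E_J}{V}\propto1-\left(\frac{\pi}{8}+\frac{2}{3\pi}\right)(\zeta_B+\zeta_T), \tag{9}
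$$

whereas $E_g$ shifts by $\tfrac32\Delta\zeta^{2/3}\propto|B_\parallel|^{4/3}$.

The thicker film has both the smaller gap and the stronger depairing, so the field tends to widen $\delta E_g=E_g^B-E_g^T$. Appendix C shows that $\delta E_g$ increases strictly with $|B_\parallel|$ if $\Delta_T^0\Lambda_T^2\ge3\Delta_B^0\Lambda_B^2$, for as long as $\zeta_\alpha^{2/3}\le1/2$ in both films.

We now specialize to the device of Ref. [10]. Its parameters are:

- Films: $\Delta_T^0/h=54$ GHz, $\Delta_B^0/h=59.49$ GHz, $d_T=15.3$ nm and $d_B=9.4$ nm.
- Circuit: $E^0_{Ja}/h=19.47$ GHz, $E^0_{Jb}/h=5.97$ GHz and $E_C/h=327.5$ MHz.
- Fraunhofer fields: $B_{\Phi a}=0.8$ T and $B_{\Phi b}=1.12$ T.

Its spectrum was fitted with $E_J/V\propto(1-B_\parallel^2/B_c^2)^{1/2}$ and $B_c=1.85$ T. Matching this to Eq. (9) gives $\zeta_B+\zeta_T\simeq0.24\,(B_\parallel/\mathrm T)^2$. Assuming equal diffusion constants, we find

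$$
\Lambda_T/h=9.7\ \mathrm{GHz}\,(B_\parallel/\mathrm T)^2,\qquad \Lambda_B/h=3.7\ \mathrm{GHz}\,(B_\parallel/\mathrm T)^2 , \tag{10}
$$

which corresponds to $D\approx7\ \mathrm{cm^2/s}$. A larger $D$ in the thicker film would make $\delta E_g$ grow faster.

**Table I.** Field dependence for the device of Ref. [10], with energies in GHz. We use $hf_{01}\simeq\sqrt{8E_JE_C}-E_C$ with the fitted $E_J$. The photon-rate enhancement $R$ is defined in Sec. IV B.

| $B_\parallel$ (T) | $E_g^T$ | $E_g^B$ | Growth of $\delta E_g$ | Drop of $f_{01}$ | $V$ | $R$ |
|---|---|---|---|---|---|---|
| 0 | 54.0 | 59.5 | 0 | 0 | 0.531 | 1 |
| 0.13 | 52.2 | 58.5 | 0.85 | 0.16 | 0.503 | 1.1 |
| 0.23 | 50.0 | 57.4 | 1.9 | 0.51 | 0.447 | 1.4 |
| 0.28 | 48.8 | 56.7 | 2.5 | 0.76 | 0.409 | 1.7 |
| 0.34 | 47.1 | 55.9 | 3.2 | 1.1 | 0.357 | 2.1 |
| 0.41 | 45.1 | 54.8 | 4.2 | 1.6 | 0.289 | 2.9 |

At 0.41 T the order parameter of the top film has dropped by 2.4%, but its spectral gap has dropped by 16%. The gap closes, $E_g^T=\mu_BB_\parallel$, at about 1.2 T, and $\delta E_g$ grows monotonically up to that field. The fitted $B_c$ thus measures a low-field curvature and lies well above the end of the gapped phase. The SQUID oscillations in Ref. [10] vanished at 0.92 T, which suggests that Eq. (10) underestimates the depairing.

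## IV. In-plane magnetic field dependence of the parity-switching time

### A. Modeling the parity-switching time

*Photon-assisted switching.* We define

$$
Z_\alpha(\beta)=\int n_\alpha e^{-\beta E}dE,\qquad Q_\alpha(\beta)=\int q_\alpha e^{-\beta E}dE .
$$

For a thermal tail $w(\epsilon)=w_0e^{-\beta_\gamma\epsilon}$, with $\beta_\gamma=1/k_BT_\gamma$, Eq. (6) factorizes:

$$
\Gamma^{\rm ph}_{ii}=\frac{gw_0}{e^2}\,(Z_BZ_T-VQ_BQ_T),\qquad
\Gamma^{\rm ph}_{10,\,01}=\frac{gw_0}{e^2}\,\eta\, e^{\pm\beta_\gamma hf_{01}}(Z_BZ_T+VQ_BQ_T). \tag{11}
$$

With $\xi=\beta\Delta$ and $\ell=\beta\Lambda$, the two transforms are exactly (Appendix D)

$$
Z=\Delta\sum_{k=0}^\infty\frac{\ell^k\,z_{k+1}}{(k+1)!},\qquad
Q=\frac{\Delta}{\xi}\sum_{k=0}^\infty\frac{\ell^k\,(z_{k+1}+z_{k+3})}{k!}. \tag{12}
$$

The first coefficients are

$$
z_0=0,\quad z_1=K_1(\xi),\quad z_2=\tfrac\pi2e^{-\xi},\quad z_3=\xi K_0(\xi)-K_1(\xi),\quad z_4=\tfrac\pi4(\xi-3)e^{-\xi},
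$$

where $K_\nu$ are modified Bessel functions. The others follow, for $m\ge1$, from

$$
m(m+2)z_{m+4}=(\xi^2-3m^2)z_m-3m(m+1)z_{m+2}-m(m-1)z_{m-2}. \tag{13}
$$

Both series converge absolutely for all $\beta>0$ and $\zeta<1$. Equation (11) extends by linearity to any positive superposition of exponentials. This includes Planck radiation coupled through a resistive environment:

$$
w(\epsilon)\propto\frac{1}{\epsilon\,(e^{\beta_\gamma\epsilon}-1)}=\sum_{k\ge1}\int_{k\beta_\gamma}^\infty e^{-\beta\epsilon}d\beta .
$$

**For every such spectrum and every fixed $V$, the rate $\Gamma^{\rm ph}_{ii}$ increases strictly with the depairing of either film** (Appendix E). A fixed-gap model therefore always underestimates it.

*Number-conserving switching.* Let $\bar\alpha$ denote the other film, and let $W=E_g^{\bar\alpha}-E_g^\alpha-\epsilon_{ij}$ be the energy missing for a quasiparticle at the gap edge to tunnel. We normalize the quasiparticle density as $x_\alpha=\sum_\sigma\int n_\alpha f_{\alpha\sigma}\,dE/\Delta_\alpha^0$.

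Suppose that $f_{\alpha\sigma}(E)e^{\beta E}$ is non-increasing for some $\beta=1/k_BT$. This allows any chemical potentials and any spin polarization. Then (Appendix F)

$$
\Gamma^\alpha_{ij}\le\frac{g\Delta_\alpha^0}{e^2}\,x_\alpha\,m_{ij}\,A_{\bar\alpha}\sqrt{\frac{\beta}{\pi}}\;|W|\,e^{-\beta W/2}K_1\!\left(\frac{\beta|W|}{2}\right), \tag{14}
$$

with $m_{ii}=1$ and $m_{10}=m_{01}=\eta(1+V)$.

For Boltzmann distributions, Eq. (14) becomes an asymptotic equality when $k_BT$ and $|W|$ are small compared with the widths of both edges, which are of order $\Delta\zeta^{2/3}$. In this limit $m_{ij}$ takes its edge value, $1-Vu_Bu_T$ or $\eta(1+Vu_Bu_T)$, where $u_\alpha=(1-\zeta_\alpha^{2/3})^{1/2}$.

The BCS rate is instead proportional to $\sqrt\beta\,e^{-\beta W/2}K_0(\beta|W|/2)$ and diverges at resonance. At any nonzero field the divergence is absent. The resonant rate per quasiparticle even vanishes as $\sqrt T$ at low temperature.

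*Steady state.* Let $\Gamma_{\rm PAPS}=\sum_{ij}p_i\Gamma_{ij}^{\rm ph}$, where $p_i$ are the qubit populations. Let $k_\downarrow$ and $k_\uparrow$ be the tunneling rates per quasiparticle out of the bottom and top film, similarly weighted. If trapping at a rate $s$ dominates over recombination, the rate equations of Refs. [3,4,10] give (Appendix F)

$$
\frac1{\tau_p}=\Gamma_{\rm PAPS}\left[1+\frac{s(k_\downarrow+k_\uparrow)+4k_\downarrow k_\uparrow}{s\,(s+k_\downarrow+k_\uparrow)}\right]. \tag{15}
$$

Once Eq. (14) has made $k_\uparrow$ negligible, $\tau_p^{-1}$ lies between $\Gamma_{\rm PAPS}$ and $2\Gamma_{\rm PAPS}$.

### B. Distinguishing the effects of the field

The low-field rise of $\tau_p$ reflects the growth of $W=\delta E_g-hf_{01}$, which shuts off qubit relaxation by quasiparticles in the top film. Reference [10] attributes this growth entirely to $f_{01}$. Table I shows that the gap difference supplies 84% of it at 0.13 T and 72% at 0.41 T. The resonance is therefore lifted mainly by depairing, and it would also be lifted in a junction too narrow to show a Fraunhofer effect.

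For the high-field decrease we need $T_\gamma$. Reference [10] fitted monochromatic photons at 119 GHz, which is 5.5 GHz above the zero-field threshold. We take the exponential spectrum with that energy scale, $k_BT_\gamma/h=5.5$ GHz or $T_\gamma=0.26$ K.

With fixed gaps the two spectra are practically equivalent. The monochromatic one gives $\Gamma^{\rm ph}_{ii}\propto1-0.910V$, and the exponential one gives $1-0.911V$. Our choice thus reproduces the fitted field dependence when depairing is switched off.

Let $R$ be the ratio of $\Gamma_{ii}^{\rm ph}$ to its fixed-gap value at the same $V$. At 0.41 T, for example, the top film has $\xi=9.58$ and $\ell=0.296$, and Eq. (12) reads

$$
e^{\xi}Z_T/\Delta_T=0.4202+0.2328+0.0500+0.0056+0.0004+\dots
$$

This makes $Z_T$ 2.11 times its zero-field value. The corresponding factor for $Z_B$ is 1.36, and $Q_BQ_T/Z_BZ_T$ falls from 0.911 to 0.873. Together they give $R=2.9$.

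The bracket in Eq. (15) changes little, because $k_\downarrow$ is set mainly by $n_T(E_g^B)$. By Eq. (7), this density of states is 2.38 at zero field, 2.58 at 0.28 T and 2.25 at 0.41 T.

We therefore obtain rates that exceed the fixed-gap model by factors of about 2.1 at 0.34 T and 2.9 at 0.41 T. If the two models are instead normalized at 0.23 T, the highest field at which Ref. [10] reports good agreement, the factors are 1.5 and 2.0. The reported excess is roughly 2.

No parameter was adjusted to produce this agreement. It does depend on the photon spectrum, which was not measured. For $T_\gamma=0.45$ K, typical of the values inferred in Ref. [19], we find $R=1.7$ at 0.41 T.

## V. Temperature dependence of the parity-switching time

For Boltzmann distributions at a common temperature, the state-preserving rates in the two directions contain the same overlap integral. Hence

$$
\frac{k_\uparrow^{ii}}{k_\downarrow^{ii}}=\frac{\Omega_BZ_B(\beta)}{\Omega_TZ_T(\beta)}, \tag{16}
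$$

where $\Omega_\alpha$ are the electrode volumes. This exact ratio replaces the BCS activation factor $e^{-\beta(\Delta_B^0-\Delta_T^0)}$ that controls the cascading decay of $\tau_p$ with temperature.

At 0.28 T, Eq. (12) makes the ratio 6.4 times smaller than with fixed gaps at 50 mK, and 2.2 times smaller at 100 mK. The cascade is thus weakened and moved to higher temperature, which is the direction of the discrepancy in Ref. [10].

For $\beta\Delta\gg1$ the series takes a scaling form (Appendix D):

$$
\frac{Z}{\Delta K_1(\beta\Delta)}\to\sum_{k=0}^\infty\frac{\sqrt\pi\,\lambda^k}{(k+1)!\,\left(\frac{k-1}{2}\right)!}=1+\frac{\sqrt\pi}{2}\lambda+\frac{\lambda^2}{3}+\dots,\qquad
\lambda=\frac{\Lambda\sqrt{\Delta/2}}{(k_BT)^{3/2}} . \tag{17}
$$

Fixed gaps are adequate only for $\lambda\ll1$, that is, well below a field $B_*\propto T^{3/4}$. For the top film, $\lambda=1$ at 33 mT for 7 mK, at 0.15 T for 50 mK, and at 0.5 T for $T_\gamma=0.26$ K.

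This separation of scales gives a mechanism for the lifetime maximum that needs no interference. The quasiparticles are colder than the photons. A field between $B_*(T)$ and $B_*(T_\gamma)$ therefore blocks tunneling into the bottom film while raising pair breaking only moderately.

The thermal quasiparticle density is $x_\alpha^{\rm th}=2\cosh(\beta\mu_BB_\parallel)Z_\alpha/\Delta_\alpha^0$. In the top film at 0.41 T and 200 mK, it is 6.2 times its zero-field value.

## VI. Conclusions and outlook

We have extended the theory of parity switching in tunnel-junction transmons to the whole field range in which the electrodes are gapped. In the device of Ref. [10], depairing is the main cause of the detuning behind the low-field rise of $\tau_p$. It also gives a high-field excess rate of the observed size.

Two consequences follow for operation at higher fields:

1. **The field provides gap engineering.** For the same films, $\delta E_g/h$ reaches 11 GHz at 0.5 T and 20 GHz at 1 T. The strongly protected qubits of Ref. [6] had a built-in difference of 12 GHz.
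2. **Narrow junctions do not remove the photon penalty.** For $V=1$, a fixed-gap model predicts a field-independent $\Gamma_{ii}^{\rm ph}$. With the parameters above, Eq. (11) gives an increase by a factor of 7.6 at 0.5 T. Avoiding it requires better filtering or a smaller $Dd^2$, especially in the top film.

The formulas are exact within the model of Sec. II, but the comparison with experiment is only semi-quantitative. It uses the parameters and discrepancies stated in Ref. [10], which were obtained with fixed gaps. A refit of the data should check two further predictions. First, at a quasiparticle temperature of 7 mK our zero-field dip is narrower than the fitted one. Scaling the temperature with the detuning suggests that about 40 mK is needed to keep its width. Second, the larger thermal density should lower the temperature at which $T_1$ starts to drop, whereas Ref. [10] described its $T_1$ data with fixed gaps.

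Spin–orbit scattering, subgap states, a hot tail in the quasiparticle distribution, and repeated tunneling [8] lie outside our assumptions. They may limit the exponential protection in Eq. (14). We offer no explanation for the flux instabilities seen above 0.41 T.

## Appendix A: Transition rates

We follow the golden-rule approach of Refs. [1,2], without assuming time-reversal symmetry in the films. In a gauge where both order parameters are real,

$$
H_{\rm tun}=\sum_{k\sigma}\mathsf t_k\,e^{i(\hat\varphi+\theta_k)/2}\,\psi^\dagger_{B\sigma}(\mathbf r_k)\psi_{T\sigma}(\mathbf r_k)+\mathrm{h.c.}
$$

The tunneling points $k$ contribute incoherently, and $g=4\pi e^2\nu_0^2\sum_k\mathsf t_k^2/\hbar$, with $\nu_0$ the density of states per spin. We choose the origin of $\varphi$ so that $\langle e^{i\theta}\rangle=V$.

In each film we expand in exact Bogoliubov modes, $\psi_\sigma=\sum_m(\mathsf u_m\gamma_{m\sigma}-\sigma\mathsf v_m^*\gamma^\dagger_{m,-\sigma})$. Their disorder averages are

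$$
\sum_m|\mathsf u_m|^2\delta(E-E_m)=\sum_m|\mathsf v_m|^2\delta(E-E_m)=\nu_0n,\qquad
\sum_m\mathsf u_m\mathsf v_m^*\,\delta(E-E_m)=\nu_0q .
$$

Define $a_\pm=\langle j|e^{\pm i(\hat\varphi+\theta_k)/2}|i\rangle$. The amplitude for moving a quasiparticle from mode $m$ to mode $l$ is $\mathsf t_k(a_+\mathsf u_l^*\mathsf u_m-a_-\mathsf v_l^*\mathsf v_m)$. Its squared modulus, summed over modes at fixed energies, is

$$
\nu_0^2\mathsf t_k^2\left[(|a_+|^2+|a_-|^2)\,nn'-2\,\mathrm{Re}(a_+a_-^*)\,qq'\right]. \tag{A1}
$$

At leading order, $a_\pm=e^{\pm i\theta_k/2}$ for $i=j$, and $a_\pm=\pm i\sqrt\eta\,e^{\pm i\theta_k/2}$ for $0\leftrightarrow1$. Summing over $k$ and multiplying by $2\pi/\hbar$ gives Eqs. (4) and (5).

The amplitude for creating a pair is $\mathsf t_k(a_+\mathsf u_l^*\mathsf v_m^*+a_-\mathsf v_l^*\mathsf u_m^*)$, up to an overall sign. A photon modulates the phase by $\delta\varphi$, which at first order multiplies $a_\pm$ by $\pm i\,\delta\varphi/2$. This reverses the relative sign and leads again to Eq. (A1), giving Eq. (6).

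Transfer conserves spin, and a created pair has zero total spin. The Zeeman energy therefore cancels in both cases.

## Appendix B: Density of states

*Parametrization.* Write $u=\cos\chi$, with $\chi=a-ib$, $0<a<\pi/2$ and $b>0$. With $S=\sin^2a+\sinh^2b$,

$$
G=\frac{\sin a\cos a+i\sinh b\cosh b}{S},\qquad F=\frac{\sin a\cosh b+i\cos a\sinh b}{S}. \tag{B1}
$$

Set $t=\sin a/\cosh b$. The condition $\mathrm{Im}\,E=0$ in Eq. (1) becomes $S=\zeta/t$, so that

$$
\cosh^2b=\frac{t+\zeta}{t(1+t^2)},\qquad \cos^2a=\frac{1-\zeta t}{1+t^2}.
$$

The requirement $b>0$ is equivalent to $t<t_0\equiv\zeta^{1/3}$. Substituting into $E/\Delta=(1-t^2)\cos a\cosh b$, $n=t\sinh b\cosh b/\zeta$ and $q/n=\cos a/\cosh b$ gives Eq. (7).

*Monotonicity of $n/\sqrt{E-E_g}$.* Introduce

$$
y=t^{-1}-t,\qquad Y=t^{-1}+t=\sqrt{y^2+4},\qquad y_0=y(t_0),\qquad y_1=\zeta^{-1}-\zeta=y_0^3+3y_0 .
$$

Then

$$
E^2=\Delta^2\zeta\,\frac{y^2(y+y_1)}{Y^2},\qquad E^2-E_g^2=\Delta^2\zeta\,\frac{(y-y_0)(y+2y_0)^2}{Y^2}. \tag{B2}
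$$

Using $y-y_0=(t_0-t)(1+t_0t)/(t_0t)$, we find

$$
\rho\equiv\frac{E-E_g}{n^2}=\frac{\Delta^2\zeta^3\,t\,(1+t_0t)(y+2y_0)^2}{t_0\,(t+\zeta)(t_0^2+t_0t+t^2)(E+E_g)}. \tag{B3}
$$

At $t=t_0$ this equals $A^{-2}$. Define $L[X]=-t\,d\ln X/dt$. We have

$$
L[E]=\frac{4}{yY}+\frac{Y}{2(y+y_1)}>0,
$$

so $E$ grows as $t$ decreases. It remains to show that $L[\rho]>0$. With $r=t/t_0$, $c=t_0^2$ and $\kappa=E/(E+E_g)$,

$$
L[\rho]=\frac{2Y}{y+2y_0}-\kappa L[E]-\frac{1-r^2}{1+r+r^2}+\left[1-\frac{c}{r+c}-\frac{cr}{1+cr}\right]. \tag{B4}
$$

The square bracket decreases with $c$ and vanishes at $c=1$, so it is positive. We show in three steps that the remaining terms have a non-negative sum.

(i) Let $\mu=y/y_0\ge1$. We claim that $\kappa\le3\mu/[2(\mu+2)]$, which is equivalent to $(4-\mu)E/E_g\le3\mu$. This is trivial for $\mu\ge4$. For $\mu<4$, Eq. (B2) and $y_1\ge3y_0$ give $(E/E_g)^2\le\mu^2(\mu+3)/4$. The claim follows because $(\mu+3)(4-\mu)^2$ equals 36 at $\mu=1$ and decreases on $[1,4]$.

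(ii) We use step (i) in the first term of $L[E]$, and $\kappa/(y+y_1)\le1/(y+2y_0)$ in the second. This gives

$$
\frac{2Y}{y+2y_0}-\kappa L[E]\ge\frac32\,\frac{y^2}{Y(y+2y_0)}=\frac32\,\frac{(1-t^2)^2}{(1+t^2)\,[1-t^2+2r(1-c)]}. \tag{B5}
$$

(iii) Since $t=r\sqrt c$, we have $1-r^2\le1-t^2$ and $(1-r^2)(1-c)\le(1-t)^2$. Therefore

$$
(1-r^2)\,[1-t^2+2r(1-c)]\le(1-t^2)^2\left[1+\frac{2r}{(1+t)^2}\right].
$$

Moreover, $(1+t^2)[1+2r/(1+t)^2]\le1+t^2+2r\le(1+r)^2$. The right-hand side of Eq. (B5) is thus at least $3(1-r^2)/[2(1+r)^2]$. This is at least $(1-r^2)/(1+r+r^2)$, because $3(1+r+r^2)-2(1+r)^2=1-r+r^2>0$.

Hence $L[\rho]>0$, which proves the monotonicity and Eq. (8).

## Appendix C: Josephson energy and gap difference

At low temperature, $E_J\propto V\int_0^\infty F_B(i\omega)F_T(i\omega)\,d\omega$ [20]. For identical films we substitute $u=iv$ in Eq. (1) and recover the standard result

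$$
\int_0^\infty F^2d\omega=\Delta\int_0^\infty\frac{1-\zeta(1+v^2)^{-3/2}}{1+v^2}\,dv=\Delta\left(\frac\pi2-\frac{2\zeta}3\right).
$$

Together with Eq. (2), this gives a relative change $-(\pi/4+4/3\pi)\zeta$ at first order. Each film contributes half, which yields Eq. (9). Unequal gaps modify the coefficients at relative order $(\Delta_B^0-\Delta_T^0)/\Delta$.

For the gap difference, Eq. (2) and $\Lambda=\Delta^0t_0^3e^{-\pi t_0^3/4}$ give

$$
-\frac{dE_g}{d\ln\Lambda}=(\Delta^0\Lambda^2)^{1/3}H,\qquad
H=\frac{e^{-\pi t_0^3/12}}{1-\pi t_0^3/4}\,\sqrt{1-t_0^2}\left[1+\frac\pi4t_0(1-t_0^2)\right].
$$

We bound $H$ for $t_0^2\le1/2$.

*Lower bound.* The first factor is at least 1. The product of the other two is log-concave, so its minimum is at an endpoint. This gives $H>0.9034$.

*Upper bound.* The function $\pi t_0/2-\pi^2t_0^4/16$ increases on the interval and stays below 0.96, which implies $\sqrt{1-t_0^2}\le1-\pi t_0^3/4$. Hence $H\le1+\pi/(6\sqrt3)<1.3024$.

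Both $\Lambda_\alpha$ scale as $B_\parallel^2$, and $(1.3024/0.9034)^3<3$. Thus $\Delta_T^0\Lambda_T^2\ge3\Delta_B^0\Lambda_B^2$ implies $d\,\delta E_g/d|B_\parallel|>0$.

## Appendix D: Series for $Z$ and $Q$

The curve $u(E)$ for $E\ge E_g$ and its mirror image form a contour $C$. It runs clockwise around $[1,\infty)$, crosses the real axis at $\sqrt{1-t_0^2}$, and approaches $\mathrm{Im}\,u=\pm\zeta$ at infinity.

Let $X(u)$ be analytic off the real rays $|u|\ge1$, real on $(-1,1)$, and of at most polynomial growth. Integration by parts gives

$$
\mathcal L[X]\equiv\int_{E_g}^\infty\mathrm{Im}X\,e^{-\beta E}dE=\frac1{2i\beta}\int_Ce^{-\xi u+\ell G(u)}\,dX. \tag{D1}
$$

Since $G$ is bounded on $C$, we may expand $e^{\ell G}$ and integrate term by term, and the resulting series converges absolutely. Define

$$
z_m=\frac1{2i}\int_Ce^{-\xi u}G^m\,du .
$$

For $X=G$, we write $G^kdG=dG^{k+1}/(k+1)$ and integrate by parts once more. For $X=F$, we use $dF=G(1+G^2)\,du$. This gives Eq. (12).

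Collapsing $C$ onto the cut gives $z_1=K_1(\xi)$ and $(2i)^{-1}\int_Ce^{-\xi u}F\,du=K_0(\xi)$. The identity $G^3=dF/du-G$ then gives $z_3$. The coefficients $z_2$ and $z_4$ follow from the residues at $u=1$.

For the recurrence, we use $(dG/du)^2=(1+G^2)^3$ and $d^2G/du^2=3G(1+G^2)^2$ to obtain

$$
\frac{d^2G^m}{du^2}=m(m-1)G^{m-2}(1+G^2)^3+3mG^m(1+G^2)^2 .
$$

Multiplying by $e^{-\xi u}$ and integrating over $C$ gives Eq. (13).

Finally, let $\xi\to\infty$ at fixed $\lambda=\ell\sqrt{\xi/2}$. Set $u=1-v/\xi$ and deform $C$ into a fixed Hankel contour with $|v|\ge1$ and $\mathrm{Re}\,v\le1$. On this contour $\ell G$ stays bounded and tends to $\lambda v^{-1/2}$, so the limit can be taken term by term. Hankel's formula gives

$$
z_m\sim\frac{\pi}{2}\,\frac{(\xi/2)^{m/2-1}e^{-\xi}}{(m/2-1)!},
$$

and Eq. (17) follows.

## Appendix E: Monotonicity of the photon-assisted rate

By Cauchy's theorem, $C$ can be held fixed when Eq. (D1) is differentiated. Therefore

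$$
\partial_\Lambda\mathcal L[X]=\beta\mathcal L[X_1],\qquad\partial_\Delta\mathcal L[X]=-\beta\mathcal L[X_2],
$$

where $dX_1=G\,dX$ and $dX_2=u\,dX$. Depairing raises $\Lambda$ and lowers $\Delta$. Thus $\mathcal L[X]$ increases whenever $\mathrm{Im}X_1$ and $\mathrm{Im}X_2$ are positive on the upper half of $C$.

For $X=G$ we have $X_1=G^2/2$ and $X_2=F$. Both imaginary parts are positive by Eq. (B1), so $Z$ increases.

For $X=G-F$ we have $dX=(1-u)(1-u^2)^{-3/2}du$, and

$$
X_1=\frac1{2(1+u)}+\frac14\ln\frac{1+u}{1-u},\qquad X_2=\tan\frac\chi2-\chi .
$$

In the first quadrant, $-\arg(1-u)\ge\arg(1+u)$ and $|1+u|>1$. It follows that

$$
2\,\mathrm{Im}X_1\ge\arg(1+u)-\frac{\mathrm{Im}\,u}{|1+u|^2}\ge\frac{\mathrm{Im}\,u}{|1+u|}-\frac{\mathrm{Im}\,u}{|1+u|^2}>0 .
$$

Also,

$$
\mathrm{Im}X_2=b-\frac{\sinh b}{\cosh b+\cos a}>b-\tanh b>0 .
$$

Hence $Z-Q$ increases as well. At fixed $V\in[0,1]$,

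$$
d(Z_BZ_T-VQ_BQ_T)=\sum_\alpha\left[(Z_{\bar\alpha}-VQ_{\bar\alpha})\,dZ_\alpha+VQ_{\bar\alpha}\,d(Z_\alpha-Q_\alpha)\right].
$$

This is positive because $0<Q<Z$. The result holds for each $\beta$, and therefore for any positive superposition of exponentials.

## Appendix F: Tunneling bound and steady state

Set $\varepsilon=E-E_g^\alpha$. Equations (4) and (8) give

$$
M_{ij}\le m_{ij}\,n_\alpha A_{\bar\alpha}\,\phi(\varepsilon),\qquad\phi(\varepsilon)=\sqrt{\max(\varepsilon-W,0)} .
$$

Let $\langle\cdot\rangle$ denote the average with weight $\sqrt\varepsilon\,e^{-\beta\varepsilon}$, and define $\Psi=n_\alpha f_{\alpha\sigma}e^{\beta\varepsilon}/\sqrt\varepsilon$. By Appendix B and the hypothesis on $f_{\alpha\sigma}$, the function $\Psi$ is non-increasing, whereas $\phi$ is non-decreasing. Chebyshev's integral inequality gives $\langle\Psi\phi\rangle\le\langle\Psi\rangle\langle\phi\rangle$, that is,

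$$
\int n_\alpha f_{\alpha\sigma}\,\phi\,dE\le\langle\phi\rangle\int n_\alpha f_{\alpha\sigma}\,dE .
$$

For either sign of $W$,

$$
\int_0^\infty\sqrt\varepsilon\,\phi\,e^{-\beta\varepsilon}d\varepsilon=\frac{|W|}{2\beta}\,e^{-\beta W/2}K_1\!\left(\frac{\beta|W|}2\right).
$$

Dividing by $\int_0^\infty\sqrt\varepsilon\,e^{-\beta\varepsilon}d\varepsilon=\sqrt\pi/(2\beta^{3/2})$ and summing over spin proves Eq. (14).

When only the two edges contribute and $f$ is a Boltzmann distribution, $\Psi$ is constant at leading order and Eq. (8) is saturated. In addition, $q/n\to u_\alpha$ by Eq. (7). This gives the asymptotic equality.

In the steady state, the quasiparticle numbers satisfy

$$
(s+k_\downarrow)N_B=\Gamma_{\rm PAPS}+k_\uparrow N_T,\qquad(s+k_\uparrow)N_T=\Gamma_{\rm PAPS}+k_\downarrow N_B .
$$

The solution is

$$
N_{B,T}=\Gamma_{\rm PAPS}\,\frac{s+2k_{\uparrow,\downarrow}}{s\,(s+k_\uparrow+k_\downarrow)} .
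$$

Inserting it into $\tau_p^{-1}=\Gamma_{\rm PAPS}+k_\downarrow N_B+k_\uparrow N_T$ gives Eq. (15).
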